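\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ubp}{u_s^{BP}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{When Does Ambiguous Communication\\ Benefit the Sender?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, for every finite persuasion game, when the sender benefits from communicating ambiguously with a dynamically consistent receiver who has smooth ambiguity preferences. Games fall into four classes that linear programming tells apart. Against a strictly ambiguity-averse receiver, either no sender benefits, or a benefit requires the receiver's aversion to be large enough, or an ambiguity-neutral sender always benefits while an averse one may not, or every sender benefits. For given ambiguity attitudes, a benefit exists if and only if it can be obtained from a Pareto-ranked splitting into at most $(n-1)^2+1$ experiments, where $n$ is the number of actions. This number is optimal for every $n\geq3$. Under mild ambiguity aversion two experiments are enough. We also classify belief-threshold games at every prior.
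\end{abstract}

\newpage
\section{Introduction}

\begin{quote}
\textit{``One abandons ambiguity only to one's own detriment.''}

Attributed to Cardinal de Retz.
\end{quote}

This paper studies a sender who commits to an information policy, as in \citet{kamenica2011}, and who may leave it ambiguous which statistical experiment produces the messages. We use the model of \citet{ckmr} (CKMR henceforth). Both players have smooth ambiguity preferences \citep{kmm2005}, and the receiver follows an ex-ante optimal plan.

When can such a sender do better than under Bayesian persuasion? CKMR give two conditions. It is \emph{necessary} that some obedient experiment be a mixture of two Pareto-ranked experiments, one of which pays the sender more than Bayesian persuasion does. It is \emph{sufficient}, for a sender who is not too ambiguity averse, that an optimal Bayesian persuasion experiment be such a mixture. They show that the two conditions coincide in belief-threshold games with a restricted prior, which yields a characterization for an ambiguity-neutral sender in those games. In general the conditions differ. We close the gap for all finite games and all ambiguity attitudes.

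Our first result identifies what each condition characterizes (Theorem \ref{thm:class}). The necessary condition holds exactly when the sender benefits against \emph{some} receiver. A Pareto-ranked splitting of an optimal experiment exists exactly when an ambiguity-neutral sender benefits against \emph{every} strictly ambiguity-averse receiver. A third condition, that the payoff differences among actions which optimal experiments recommend in a common state span the plane, holds exactly when \emph{every sender} benefits against every such receiver. Under the third condition, no bound on the sender's ambiguity aversion is needed.

What if the players' attitudes are given? When both are mildly ambiguity averse, the sufficient condition of CKMR is also necessary, and it reduces to one inequality (Theorem \ref{thm:mild}). For arbitrary attitudes, either there is a beneficial Pareto-ranked splitting into at most $(n-1)^2+1$ experiments, or a single deviation by the receiver certifies that no ambiguous experiment is beneficial (Theorem \ref{thm:exact}). Here $n$ is the number of actions, and the number of states plays no role.

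One would like a test that involves only pairs of experiments, or at least a fixed number of them. No such number exists. For every $n\geq3$ we construct a game in which the sender benefits, but not from any ambiguous experiment with fewer than $(n-1)^2+1$ components (Theorem \ref{thm:size}). Already with three actions, five experiments can be required.

For belief-threshold games, we remove both the restriction on the prior and the ambiguity neutrality of the sender (Theorem \ref{thm:threshold}).

A few papers are especially close, and Section \ref{sec:lit} says more about them. \citet{bll2019} introduced ambiguous persuasion, with a receiver whose interim choices may depart from the ex-ante optimal plan. \citet{cheng2020} shows that a maxmin sender gains nothing when the receiver follows that plan. From CKMR we take the model and its reduction to splittings, stated as Lemma \ref{lem:ckmr}. We refer to their results by the numbering of the version of November 10, 2026.

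\section{An Introductory Example}\label{sec:example}

We modify one entry of the opening example of CKMR. Two states are equally likely, $\xi\in[0,1/2]$ is a parameter, and the payoffs are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(u_s,u_r)$ & $a_1$ & $a_2$ & $a_3$\\ \hline
$\omega_1$ & $1,\ 1$ & $-1,\ -1$ & $1-2\xi,\ 2$\\ \hline
$\omega_2$ & $0,\ 0$ & $2,\ 2$ & $-4,\ -4$\\ \hline
\end{tabular}
\end{center}

A fully informed receiver takes $a_3$ in $\omega_1$ and $a_2$ in $\omega_2$. The sender would like to replace $a_3$ by $a_1$. If $a_1$ is recommended with probability $t$ in $\omega_1$, obedience requires recommending it with probability at least $t/4$ in $\omega_2$. Relative to full revelation, the sender then gains $(\xi-1/4)t$.

Give the players constant coefficients of ambiguity aversion $\alpha_s\geq0$ and $\alpha_r>0$. There are four cases.

If $\xi=0$, full revelation gives the sender their first best, and ambiguity is useless.

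If $0<\xi<1/4$, full revelation is the unique Bayesian optimum. It is deterministic and so cannot be split. The sender can still benefit by splitting a suboptimal experiment, but only if the receiver is averse enough to make up for the initial loss. For $\xi=1/5$, an ambiguity-neutral sender benefits if and only if $\alpha_r>\frac23\ln\frac43$.

If $\xi>1/4$, the Bayesian optimum has $t=1$ and randomizes between $a_1$ and $a_2$ in $\omega_2$. Both players prefer $a_2$ there, so the optimum has a Pareto-ranked splitting, and an ambiguity-neutral sender always benefits. Any splitting of this optimum exposes the two players to the same ambiguity, however. When both coefficients are small, the sender benefits if and only if $\alpha_r$ exceeds a threshold close to $\alpha_s/2$.

If $\xi=1/4$, every $t$ is optimal, and the sender can randomize in both states. The two randomizations move the players' payoffs in different proportions. The sender can therefore split an optimal experiment so that the receiver's payoff varies by a fixed amount while their own varies by a small amount $\epsilon$. The gain from the receiver's pessimism is of order $\epsilon$, and the cost of bearing ambiguity is of smaller order. The sender benefits however large $\alpha_s$ is.

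We will see that every finite game behaves like one of these four cases. Section \ref{sec:model} sets up the model, Sections \ref{sec:class} through \ref{sec:optimal} contain the results, and Section \ref{sec:discussion} discusses them. All proofs, including the calculations for this example, are in the Appendix.

\section{Modeling Persuasion with Ambiguous Communication}\label{sec:model}

\subsection{The Model}

The state space $\Omega$ and the action set $A$ are finite, with $n=|A|\geq2$. The prior $p$ has full support, and the sender's and receiver's payoffs are $u_s(a,\omega)$ and $u_r(a,\omega)$. By the revelation principle of CKMR (Proposition 1), we may take messages to be action recommendations that the receiver obeys. That reduction does not increase the number of experiments used.

An \emph{experiment} is thus a map $\sigma:\Omega\to\Delta(A)$, and its \emph{support} is the set of pairs $(a,\omega)$ with $\sigma(a|\omega)>0$. For a receiver's strategy $\tau:A\to\Delta(A)$, let
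\[
u_i(\sigma,\tau)=\sum_{\omega,a,b}p(\omega)\sigma(a|\omega)\tau(b|a)u_i(b,\omega).
\]
We omit $\tau$ when it is the obedient strategy. The experiment $\sigma$ is \emph{obedient} if
\[
D_{ab}(\sigma):=\sum_\omega p(\omega)\sigma(a|\omega)[u_r(a,\omega)-u_r(b,\omega)]\geq0\quad\text{for all }a,b\in A.
\]
Let $\ubp$ be the maximum of $u_s$ over the polytope of obedient experiments. We call the maximizers \emph{BP-optimal}. Every obedient experiment gives the receiver at least the no-information payoff $\underline u_r=\max_a\sum_\omega p(\omega)u_r(a,\omega)$.

An \emph{ambiguous experiment} $\mu$ puts probabilities $\mu_\theta>0$ on finitely many experiments $\sigma_\theta$, its \emph{components}. Player $i$ evaluates $(\mu,\tau)$ by
\[
U_i(\mu,\tau)=\phi_i^{-1}\Big(\sum_\theta\mu_\theta\phi_i(u_i(\sigma_\theta,\tau))\Big).
\]
The function $\phi_i$ is concave and differentiable, with positive derivative, on an open interval containing the player's payoffs. We call $\mu$ obedient if obedience maximizes $U_r(\mu,\cdot)$. The sender's \emph{value} $V$ is the maximum of $U_s(\mu)$ over obedient $\mu$, which is attained (CKMR, Proposition 4). The sender \emph{benefits} if $V>\ubp$.

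A player is \emph{ambiguity neutral} if $\phi_i$ is affine and \emph{strictly averse} if it is strictly concave. We say that $\tilde\phi$ is \emph{more averse} than $\phi$ if $\tilde\phi'/\phi'$ is nonincreasing on the range of payoffs, that is, if $\tilde\phi$ is a concave transformation of $\phi$. Let $\phi^\alpha(x)=(1-e^{-\alpha x})/\alpha$ and $\phi^0(x)=x$. A player has \emph{aversion at most} (\emph{at least}) $\alpha$ if they are less (more) averse than $\phi^\alpha$.

\subsection{Obedient Splittings}

A \emph{splitting} of $\sigma$ is a finitely supported distribution $\lambda$ over experiments with mean $\sigma$. It is an \emph{obedient splitting} if $\sigma$ is obedient. A \emph{Pareto-ranked splitting} has two components, one of which is strictly better than the other for both players. Define
\[
\Phi_u(\sigma)=\frac{\phi_s(u_s(\sigma))-\phi_s(u)}{\phi_r'(u_r(\sigma))}.
\]

\begin{lemma}[CKMR, Lemmas 1 and A.7]\label{lem:ckmr}
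The relation $\lambda_\theta\propto\mu_\theta\phi_r'(u_r(\sigma_\theta))$ is a bijection between obedient ambiguous experiments $\mu$ and obedient splittings $\lambda$. Under this bijection, $U_s(\mu)-u$ has the sign of $\E_\lambda[\Phi_u]$.
\end{lemma}

The first claim is the receiver's first-order condition, and the second follows by substitution. Accordingly, we call an obedient splitting \emph{beneficial} if $\E_\lambda[\Phi_{\ubp}]>0$.

\subsection{Two Sets of Experiments}

Let $F^*$ be the set of experiments that use only pairs $(a,\omega)$ used by some obedient experiment. Let $F^{BP}$ be the set of experiments that use only pairs used by some BP-optimal experiment. The components of any obedient splitting lie in $F^*$, and those of any splitting of a BP-optimal experiment lie in $F^{BP}$.

By averaging, there is a BP-optimal experiment $\sigma^\circ$ whose support contains that of every other. Fix one and write $u_r^\circ=u_r(\sigma^\circ)$. Define
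\[
P=\big\{(u_s(\sigma)-\ubp,\ u_r(\sigma)-u_r^\circ):\sigma\in F^{BP}\big\}\subset\R^2,
\]
and let $L$ be the linear span of $P$. Since $\sigma^\circ$ lies in the relative interior of $F^{BP}$, the set $P$ is a neighborhood of the origin in $L$. Equivalently, $L$ is spanned by the vectors
\[
\big(u_s(a,\omega)-u_s(b,\omega),\ u_r(a,\omega)-u_r(b,\omega)\big)
\]
for which $\sigma^\circ$ recommends both $a$ and $b$ in state $\omega$. None of these objects depends on ambiguity attitudes.

\section{A Classification of Persuasion Games}\label{sec:class}

This section characterizes the games in which the sender benefits for some ambiguity attitudes and those in which they benefit for all. Consider the condition
\begin{equation}\label{eq:N}
\text{there is }\sigma\in F^*\text{ with }u_s(\sigma)>\ubp\text{ and }u_r(\sigma)>\underline u_r.\tag{N}
\end{equation}

\begin{theorem}\label{thm:class}
In every finite persuasion game:
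\begin{enumerate}[(i)]
\item The sender benefits for some $(\phi_s,\phi_r)$ if and only if \eqref{eq:N} holds. In that case, for every $\phi_s$ there is an $\alpha$ such that the sender benefits against every receiver with aversion at least $\alpha$.
\item An ambiguity-neutral sender benefits against every strictly averse receiver if and only if $L$ contains a strictly positive vector. This holds if and only if some BP-optimal experiment has a Pareto-ranked splitting.
\item Every sender benefits against every strictly averse receiver if and only if $L=\R^2$.
\end{enumerate}
\end{theorem}

The necessity in (i) and the sufficiency in (ii) are Theorems 1 and 3 of CKMR. The proof of (i) shows that \eqref{eq:N} is equivalent to their necessary condition on splittings. The converse in (i) is a short step along the lines of their Proposition 2. The converse in (ii) is harder, because it must rule out all splittings of all obedient experiments. It rests on Theorem \ref{thm:mild} below. The condition $L=\R^2$ appears in their Lemma A.5 as a way of finding a Pareto-ranked splitting. Part (iii) shows that it is exactly what makes the sender's ambiguity aversion irrelevant.

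The three conditions are nested, so they partition the set of games.

\begin{definition}\label{def:classes}
A game is in \textbf{Class I} if \eqref{eq:N} fails, in \textbf{Class II} if \eqref{eq:N} holds and $L$ contains no strictly positive vector, in \textbf{Class III} if $L$ is a line spanned by a strictly positive vector, and in \textbf{Class IV} if $L=\R^2$.
\end{definition}

In Class III, the set $P$ is a segment. Let $(\Delta_s,\Delta_r)$ be its strictly positive endpoint.

\begin{corollary}\label{cor:frontier}
Let $\phi_s=\phi^{\alpha_s}$ and $\phi_r=\phi^{\alpha_r}$. There is a nondecreasing $f:[0,\infty)\to[0,\infty]$ such that the sender benefits if and only if $\alpha_r>f(\alpha_s)$. In Class I, $f\equiv\infty$. In Class II, $0<f<\infty$. In Class IV, $f\equiv0$. In Class III, $f(0)=0$ and, for $\alpha_s>0$,
\begin{equation}\label{eq:frontier}
0<f(\alpha_s)\leq\frac1{\Delta_r}\ln\frac{\alpha_s\Delta_s}{1-e^{-\alpha_s\Delta_s}},
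\end{equation}
with equality on the right for all sufficiently small $\alpha_s$.
\end{corollary}

In Class III the frontier thus leaves the origin with slope $\Delta_s/(2\Delta_r)$. When the stakes are equal and aversion is mild, the sender can be about twice as averse as the receiver and still benefit.

Class IV arises as soon as Bayesian persuasion involves enough randomization. The counting argument behind the next result is that of \citet[Theorem 1]{arieli2025}.

\begin{corollary}\label{cor:generic}
Fix $p$ and a $u_r$ with no ties between actions within a state. For all $u_s$ outside a finite union of hyperplanes, if some BP-optimal experiment uses at least $|\Omega|+2$ pairs $(a,\omega)$, then every sender benefits against every strictly averse receiver.
\end{corollary}

\section{Necessary and Sufficient Conditions for Given Ambiguity Attitudes}\label{sec:given}

We now fix $\phi_s$ and $\phi_r$, and first ask when it pays to split a BP-optimal experiment. Consider the condition that, for some $\sigma\in F^{BP}$,
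\begin{equation}\label{eq:T}
\frac{\phi_s(u_s(\sigma))-\phi_s(\ubp)}{\phi_s'(\ubp)}\cdot\frac{\phi_r'(u_r^\circ)}{\phi_r'(u_r(\sigma))}>u_s(\sigma)-\ubp.\tag{T}
\end{equation}
It says that $\Phi_{\ubp}$ rises above its tangent plane at $\sigma^\circ$ somewhere on $F^{BP}$. Checking it requires only the polygon $P$.

\begin{theorem}\label{thm:mild}
In every finite persuasion game:
\begin{enumerate}[(i)]
\item If \eqref{eq:T} holds, then $\sigma^\circ$ has a beneficial Pareto-ranked splitting. If \eqref{eq:T} fails, then no splitting of any BP-optimal experiment is beneficial.
\item There is an $\eta>0$, depending only on the game, such that whenever both players have aversion at most $\eta$, the sender benefits if and only if \eqref{eq:T} holds.
\end{enumerate}
\end{theorem}

The probability-premium condition in Theorem 3 of CKMR says that some BP-optimal experiment has a beneficial Pareto-ranked splitting. By (i) it is equivalent to \eqref{eq:T}, and by (ii) it is necessary under mild aversion.

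The idea behind (ii) is that moving the mean of a splitting away from the BP-optimal set costs the sender an amount proportional to the distance moved. The move also opens up new ways of splitting. Their value is at most proportional to the same distance, with a constant that vanishes with ambiguity aversion.

With stronger aversion, it can pay to split a suboptimal experiment. To state the general test, say that a splitting is \emph{Pareto-ranked at $u$} if any two components with $u_s(\sigma_\theta)>u>u_s(\sigma_{\theta'})$ satisfy $u_r(\sigma_\theta)>u_r(\sigma_{\theta'})$. Let $d$ be the dimension of the span of the vectors
\[
r_\omega=\Big(u_r(b,\omega)-\frac1n\sum_{a}u_r(a,\omega)\Big)_{b\in A},\qquad\omega\in\Omega.
\]
Note that $d\leq\min\{n-1,|\Omega|\}$.

\begin{theorem}\label{thm:exact}
For every finite persuasion game, every $(\phi_s,\phi_r)$ and every $u$ in the domain of $\phi_s$, the following are equivalent:
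\begin{enumerate}[(a)]
\item $V>u$.
\item Some obedient splitting $\lambda$ with at most $(n-1)d+1$ components is Pareto-ranked at $u$ and satisfies $\E_\lambda[\Phi_u]>0$.
\item There is no pair of a number $\beta\geq0$ and a strategy $\tau$ such that
\begin{equation}\label{eq:cert}
\Phi_u(\sigma)\leq\beta\,[u_r(\sigma,\tau)-u_r(\sigma)]\quad\text{for all }\sigma\in F^*.
\end{equation}
\end{enumerate}
\end{theorem}

At $u=\ubp$, this characterizes when the sender benefits. A benefit is witnessed by a small splitting. Its absence is witnessed by one deviation $\tau$ whose temptation to the receiver, priced at $\beta$, offsets the sender's weighted gain at every experiment. No assumption beyond those of the model is needed for this price to exist.

The ranking in (b) also yields comparative statics. CKMR (Theorem 5) establish these for benefits obtained from two experiments.

\begin{corollary}\label{cor:monotone}
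The value $V$ weakly increases when the receiver becomes more averse or the sender becomes less averse.
\end{corollary}

\section{Belief-Threshold Games}\label{sec:threshold}

In a belief-threshold game, states and actions are indexed by $0,\dots,n-1$. The sender receives $v_i$ from $a_i$ in every state, with $v_i>v_0=0$ for $i\geq1$. By Lemma 2 of CKMR, the receiver's payoffs take the form
\[
u_r(a_i,\omega_j)-u_r(a_0,\omega_j)=k_i(\mathbf 1_{i=j}-T_i),\qquad k_i>0,\quad T_i\in(1/2,1),\quad i\geq1.
\]
Thus $a_i$ is optimal exactly when the belief in $\omega_i$ reaches $T_i$, and $a_0$ is optimal when no threshold is exceeded.

The ratio $c_i=p(\omega_i)/T_i$ bounds the probability with which $a_i$ can be obediently recommended. Set $c_0=\infty$ and $k_0=T_0=0$. Let $v^*$ be the largest of the $v_i$ for which $\sum_{j:v_j\geq v^*}c_j\geq1$, and let $I=\{i:v_i\geq v^*\}$. These are the actions used in Bayesian persuasion.

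\begin{theorem}\label{thm:threshold}
Fix a belief-threshold game with any full-support prior. If $v_i=v^*$ for all $i\in I$, the game is in Class I. Otherwise:
\begin{enumerate}[(i)]
\item If $1<\sum_{i\in I}c_i<\infty$, or if the points $(v_i,k_iT_i)$, $i\in I$, are not collinear, the game is in Class IV.
\item In the remaining case, write $k_iT_i=\gamma v_i-\delta$ for $i\in I$. The game is in Class III if $\gamma<0$. It is in Class I if
\[
\gamma\geq0,\qquad\delta\geq0,\qquad\delta\geq\gamma v_i+k_i(1-T_i)\ \text{ for all }i\notin I\cup\{0\}.
\]
It is in Class II otherwise.
\end{enumerate}
\end{theorem}

Theorem 6 of CKMR assumes $\sum_{i\geq1}c_i<1$ and an ambiguity-neutral sender. For those priors $I$ contains every action, so collinearity means that the ratios $v_i/(k_iT_i)$, $i\geq1$, are all equal. The game is then in Class I, and it is in Class IV otherwise. Their characterization therefore holds for every sender.

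For the other priors, except in the knife-edge case $\sum_{i\in I}c_i=1$, the answer is simpler still. Against a strictly averse receiver, every sender benefits unless Bayesian persuasion already delivers their first best. Example 2 of CKMR, in which there is no benefit, lies on the knife edge, with $\gamma=\delta=3/8$.

\section{The Number of Experiments in Optimal Persuasion}\label{sec:optimal}

CKMR (Proposition 4) show that $(n-1)|\Omega|+1$ components suffice for optimal persuasion. They also show, with the help of a numerical verification, that two components may not suffice to obtain a benefit (Proposition C.1). We determine the exact number as a function of the number of actions.

\begin{theorem}\label{thm:size}
\begin{enumerate}[(i)]
\item In every finite persuasion game and for all attitudes, $V$ is attained with at most $(n-1)d+1\leq(n-1)^2+1$ components.
\item For every $n\geq3$ and $d\in\{2,\dots,n-1\}$, there is a game with these parameters, an ambiguity-neutral sender and a logarithmic $\phi_r$, in which the sender benefits, but no ambiguous experiment with at most $(n-1)d$ components gives the sender more than $\ubp$.
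\end{enumerate}
\end{theorem}

Part (ii) concerns the existence of any benefit, and not only the attainment of the optimum. Hence the bound in Theorem \ref{thm:exact}(b) cannot be lowered. For $n=2$, one experiment suffices (CKMR, Corollary 1).

The games in (ii) contain a Pareto-ranked chain of deterministic experiments with the Bayesian optimum in its middle. Each of the other members disturbs the receiver's incentives in a different direction, and these disturbances cancel only when all of them are used.

\section{Further Discussion}\label{sec:discussion}

\subsection{Checking the Conditions}

The sets $F^*$ and $F^{BP}$ are found by maximizing each coordinate $\sigma(a|\omega)$ over the obedient and the BP-optimal experiments. Condition \eqref{eq:N} is one more linear program, and $L$ is read off the support of $\sigma^\circ$. With rational data, the class of a game can therefore be computed in polynomial time.

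We do not have a general closed form for the frontier $f$ in Class II, or in Class III beyond mild aversion. There it is determined by Theorem \ref{thm:exact}, which we apply to the introductory example in Appendix \ref{app:example}. The games in Theorem \ref{thm:size}(ii) have $(n-1)d+n+1$ states and involve indifferences for the receiver. We do not determine the exact number of components needed when there are fewer states.

\subsection{Related Literature}\label{sec:lit}

Condition \eqref{eq:N} has a counterpart in Theorem B.2 of CKMR, where the same constraints describe what an ambiguity-neutral sender can obtain from a maxmin receiver under a support refinement of obedience. The merging step in our proof of Theorem \ref{thm:exact} adapts the argument for their Theorem 7(i). \citet{cheng2025} extends the no-gain result for maxmin players to prior ambiguity with two states and two actions. We assume throughout that the prior is unambiguous.

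On the efficiency of Bayesian persuasion, \citet{ichihashi2019} shows that outcomes are efficient with two actions, and \citet{arieli2025} show that too much randomization generically makes an outcome inefficient. Corollary \ref{cor:generic} shows that the same amount of randomization lets any sender profit from ambiguity.

Our proofs also draw on known techniques. Bounding the size of a splitting by counting constraints is familiar from \citet{letreust2019} and \citet{doval2024}. Part (c) of Theorem \ref{thm:exact} is a duality statement in the spirit of \citet{dworczak2024}. Theorem \ref{thm:mild} combines an error bound of the kind in \citet{hoffman1952} with the fact, due to \citet{laraki2004}, that concavification on a polytope preserves Lipschitz continuity. We prove the special cases that we need. The chain in Theorem \ref{thm:size} is the one underlying the extension of a supermodular function in \citet{lovasz1983}.

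\appendix
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\section{Proofs of Main Results}

We begin with Section \ref{sec:given}, on which the other proofs rely. For vectors, matrices and experiments, $\|\cdot\|$ is the sum of the absolute values of the entries.

\subsection{Proofs for Section \ref{sec:given}}

Define
\[
\hat\phi(z)=\frac{\phi_s(\ubp+z)-\phi_s(\ubp)}{\phi_s'(\ubp)},\qquad g(y)=\frac{\phi_r'(u_r^\circ)}{\phi_r'(u_r^\circ+y)},\qquad\psi(z,y)=\hat\phi(z)g(y)-z,
\]
and let $\Psi(\sigma)=\psi(u_s(\sigma)-\ubp,\,u_r(\sigma)-u_r^\circ)$. Condition \eqref{eq:T} says that $\psi>0$ somewhere on $P$. By Lemma \ref{lem:ckmr}, a splitting $\lambda$ of an obedient $\sigma$ is beneficial if and only if
\begin{equation}\label{eq:benefit}
\E_\lambda[\Psi]>\ubp-u_s(\sigma).
\end{equation}
The function $g$ is positive and nondecreasing with $g(0)=1$. It is continuous, because a differentiable concave function has a continuous derivative. Since $\hat\phi(z)\leq z$, we have $\psi(z,y)\leq z(g(y)-1)$, and so
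\begin{equation}\label{eq:sign}
\psi(z,y)>0\implies zy>0.
\end{equation}

\begin{lemma}\label{lem:transport}
Let $\sigma=\sum_\theta\lambda_\theta\sigma_\theta$ be a splitting and let $\sigma'$ be any experiment. There are experiments $\sigma'_\theta$ with $\sum_\theta\lambda_\theta\sigma'_\theta=\sigma'$ and $\sum_\theta\lambda_\theta\|\sigma_\theta-\sigma'_\theta\|\leq\|\sigma-\sigma'\|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
We work in one state and suppress it from the notation. Let $e=(\sigma-\sigma')^+$, $e'=(\sigma'-\sigma)^+$ and $m=\sum_ae(a)=\sum_ae'(a)$. If $m=0$, let $\sigma'_\theta=\sigma_\theta$. Otherwise let $e_\theta(a)=\sigma_\theta(a)e(a)/\sigma(a)$, with $0/0=0$, and set
\[
m_\theta=\sum_ae_\theta(a),\qquad\sigma'_\theta=\sigma_\theta-e_\theta+\frac{m_\theta}{m}e'.
\]
This is a probability vector, because $e_\theta\leq\sigma_\theta$. The $\lambda$-averages of $e_\theta$ and $m_\theta$ are $e$ and $m$. Hence $\sigma'_\theta$ averages to $\sigma'$, and $\|\sigma_\theta-\sigma'_\theta\|\leq2m_\theta$ averages to at most $2m=\|\sigma-\sigma'\|$. Summing over states completes the proof.
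\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mild}]
(i) If \eqref{eq:T} fails, then $\Psi\leq0$ on $F^{BP}$, so no splitting of a BP-optimal experiment satisfies \eqref{eq:benefit}.

Suppose instead that $\sigma\in F^{BP}$ corresponds to a point $(z,y)\in P$ with $\psi(z,y)>0$. For small $\epsilon>0$, $\sigma_\epsilon=(\sigma^\circ-\epsilon\sigma)/(1-\epsilon)$ is an experiment, and it corresponds to the point $-\frac{\epsilon}{1-\epsilon}(z,y)$. By \eqref{eq:sign}, $\sigma$ and $\sigma_\epsilon$ are Pareto-ranked. Since $\hat\phi'(0)=1$ and $g$ is continuous, $\Psi(\sigma_\epsilon)=o(\epsilon)$. Therefore $\epsilon\Psi(\sigma)+(1-\epsilon)\Psi(\sigma_\epsilon)>0$ for small $\epsilon$, which is \eqref{eq:benefit}.

(ii) There is a constant $K$ such that, for each obedient $\sigma$, some BP-optimal $\sigma'$ satisfies
\begin{equation}\label{eq:hoffman}
\|\sigma-\sigma'\|\leq K(\ubp-u_s(\sigma)).
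\end{equation}
Indeed, write $\sigma$ as a mixture of vertices of the obedient polytope, and move the weight on suboptimal vertices to an optimal one. Then \eqref{eq:hoffman} holds with $K$ equal to $2|\Omega|$ divided by the smallest loss at a suboptimal vertex. If there is no such vertex, any $K$ works.

Let $B$ bound the length of each player's payoff range, so that $|u_i(\sigma)-u_i(\sigma')|\leq B\|\sigma-\sigma'\|$. Suppose both players have aversion at most $\eta$. Then $\ln\hat\phi'$ and $\ln g$ are $\eta$-Lipschitz on the relevant ranges and vanish at $0$. It follows that
\[
|\hat\phi'(z)g(y)-1|\leq e^{2\eta B}-1,\qquad|\hat\phi(z)|\leq Be^{\eta B},
\]
and that $g$ is $\eta e^{\eta B}$-Lipschitz. So $\Psi$ is Lipschitz with constant
\[
\ell(\eta)=B\big(e^{2\eta B}-1+\eta Be^{2\eta B}\big).
\]
Choose $\eta>0$ with $K\ell(\eta)\leq1$.

By (i), it remains to show that there is no benefit when \eqref{eq:T} fails. Let $\lambda$ split an obedient $\sigma$. Take $\sigma'$ as in \eqref{eq:hoffman} and $\sigma'_\theta$ as in Lemma \ref{lem:transport}. Each $\sigma'_\theta$ lies in $F^{BP}$, so $\Psi(\sigma'_\theta)\leq0$. Hence
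\[
\E_\lambda[\Psi]\leq\ell(\eta)\sum_\theta\lambda_\theta\|\sigma_\theta-\sigma'_\theta\|\leq\ell(\eta)\|\sigma-\sigma'\|\leq\ubp-u_s(\sigma),
\]
and \eqref{eq:benefit} fails.
\end{proof}

\begin{lemma}\label{lem:reduce}
For every $u$ and every obedient splitting $\lambda$, there is an obedient splitting $\lambda'$ that is Pareto-ranked at $u$, has at most $(n-1)d+1$ components, and satisfies $\E_{\lambda'}[\Phi_u]\geq\E_\lambda[\Phi_u]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
Suppose two components satisfy $u_s(\sigma)>u>u_s(\sigma')$ and $u_r(\sigma)\leq u_r(\sigma')$. Choose positive weights $w\leq\lambda(\sigma)$ and $w'\leq\lambda(\sigma')$, with equality in at least one case, such that $wu_s(\sigma)+w'u_s(\sigma')=(w+w')u$. Since $\Phi_u(\sigma')<0$ and both $\phi_r$ and $\phi_s$ are concave,
\[
w\Phi_u(\sigma)+w'\Phi_u(\sigma')\leq\frac{w\phi_s(u_s(\sigma))+w'\phi_s(u_s(\sigma'))-(w+w')\phi_s(u)}{\phi_r'(u_r(\sigma))}\leq0.
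\]
Move the weights $w$ and $w'$ to the experiment $(w\sigma+w'\sigma')/(w+w')$, at which $u_s=u$ and $\Phi_u=0$. This preserves the mean and does not lower the expectation of $\Phi_u$. It also reduces the number of components with $u_s\neq u$. After finitely many such steps, the splitting is Pareto-ranked at $u$.

Next, let $W(\sigma)$ be the $n\times n$ matrix whose row $a$ is $\sum_\omega p(\omega)\sigma(a|\omega)r_\omega$. Then $D_{ab}=W_{aa}-W_{ab}$, so obedience depends only on $W$. Each row lies in a fixed space of dimension $d$, and the sum of the rows does not depend on $\sigma$. Thus $W$ takes values in an affine space of dimension at most $(n-1)d$.

Maximize the expectation of $\Phi_u$ over probability weights on the current components, holding the expectation of $W$ fixed. This linear program has at most $(n-1)d+1$ independent equality constraints, so it has a solution with at most that many positive weights. Dropping components preserves the ranking at $u$.
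\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The equivalence of (a) and (b) follows from Lemmas \ref{lem:ckmr} and \ref{lem:reduce}.

If \eqref{eq:cert} holds and $\lambda$ splits an obedient $\sigma$, then $\E_\lambda[\Phi_u]\leq\beta[u_r(\sigma,\tau)-u_r(\sigma)]\leq0$. Hence (a) implies (c).

Conversely, suppose $V\leq u$. For $\sigma\in F^*$, let $G(\sigma)$ be the supremum of $\E_\lambda[\Phi_u]$ over splittings of $\sigma$. The function $G$ is bounded and concave, $G\geq\Phi_u$, and $G\leq0$ at obedient experiments. We use the following form of the Kuhn--Tucker theorem \citep[Theorem 28.2]{rockafellar1970}. If a bounded concave function on a convex set is maximized subject to finitely many affine inequalities, and these hold at some point of the relative interior of the set, then there are nonnegative multipliers for which the supremum of the Lagrangian equals the constrained supremum.

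An obedient experiment with maximal support lies in the relative interior of $F^*$. So there are $\beta_{ab}\geq0$ with
\[
\Phi_u+\sum_{a\neq b}\beta_{ab}D_{ab}\leq0\quad\text{on }F^*.
\]
Take $\beta>\max_a\sum_{b\neq a}\beta_{ab}$. Let $\tau(b|a)=\beta_{ab}/\beta$ for $b\neq a$, with the remaining probability on $a$. Then $\beta[u_r(\sigma,\tau)-u_r(\sigma)]=-\sum_{a\neq b}\beta_{ab}D_{ab}(\sigma)$, which gives \eqref{eq:cert}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
Obedience does not involve $\phi_s$, and a less averse sender has a weakly higher certainty equivalent for each $\mu$. This proves the claim for the sender.

Now let $\tilde\phi_r$ be more averse than $\phi_r$, so that $h=\phi_r'/\tilde\phi_r'$ is positive and nondecreasing. Fix $u<V$ and take $\lambda$ as in Theorem \ref{thm:exact}(b). Let $y_0$ be the smallest receiver's payoff among components with $u_s>u$. Components with $u_s<u$ give the receiver less than $y_0$. Hence, on every component, the function $\tilde\Phi_u=h(u_r)\Phi_u$ associated with $\tilde\phi_r$ is at least $h(y_0)\Phi_u$. It follows that $\E_\lambda[\tilde\Phi_u]>0$, so the new value exceeds $u$.
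\end{proof}

\subsection{Proofs for Section \ref{sec:class}}

\begin{lemma}\label{lem:cara}
In Class III with $\phi_i=\phi^{\alpha_i}$ and $\alpha_s>0$, condition \eqref{eq:T} holds if and only if $\alpha_r>f_0(\alpha_s)$, where $f_0(\alpha_s)$ is the right-hand side of \eqref{eq:frontier}. Moreover, $f_0(\alpha_s)>0$, and $f_0(\alpha_s)\to0$ as $\alpha_s\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cara}]
The points of $P$ are $t(\Delta_s,\Delta_r)$, for $t$ in an interval with right endpoint $1$. Let $\chi(t)=-\ln\int_0^1e^{-\alpha_s\Delta_stx}\,dx$. Then
\[
\psi(t\Delta_s,t\Delta_r)=t\Delta_s\big(e^{\alpha_r\Delta_rt-\chi(t)}-1\big),
\]
which is positive exactly when $t\neq0$ and $\alpha_r\Delta_r>\chi(t)/t$. By H\"older's inequality $\chi$ is concave, and $\chi(0)=0$. So $\chi(t)/t$ is nonincreasing, and its minimum on the interval is $\chi(1)=\Delta_rf_0(\alpha_s)$. The last claims follow from the definition of $\chi(1)$.
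\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(i) For necessity we recall the argument of CKMR. Let $\mu$ be obedient with $U_s(\mu)>\ubp$, and let $\lambda$ be the associated splitting. The experiment $\sigma=\sum_\theta\mu_\theta\sigma_\theta$ lies in $F^*$ and has $u_s(\sigma)\geq U_s(\mu)>\ubp$. It is not obedient, so $\lambda\neq\mu$, and $\phi_r'(u_r(\sigma_\theta))$ is not constant in $\theta$. As $\phi_r'$ is nonincreasing, this variable has negative covariance with $u_r(\sigma_\theta)$ under $\mu$. Therefore $u_r(\sigma)>\E_\lambda[u_r]\geq\underline u_r$, which is \eqref{eq:N}.

Conversely, let $\sigma$ satisfy \eqref{eq:N}. Start from the experiment that always recommends an action optimal at the prior, and mix in a small amount of an obedient experiment with maximal support. The result is an obedient $\hat\sigma$ whose support contains that of $\sigma$, with $u_r(\hat\sigma)<u_r(\sigma)$. Write $\hat\sigma=\epsilon\sigma+(1-\epsilon)\sigma'$ for some experiment $\sigma'$ and $\epsilon\in(0,1)$. Then $\Delta:=u_r(\sigma)-u_r(\sigma')>0$ and $u_s(\sigma')<\ubp<u_s(\sigma)$.

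If the receiver has aversion at least $\alpha$, then $\phi_r'(u_r(\sigma'))/\phi_r'(u_r(\sigma))\geq e^{\alpha\Delta}$. The splitting is therefore beneficial whenever
\[
\epsilon e^{\alpha\Delta}\big[\phi_s(u_s(\sigma))-\phi_s(\ubp)\big]>(1-\epsilon)\big[\phi_s(\ubp)-\phi_s(u_s(\sigma'))\big],
\]
and this holds for large $\alpha$.

(ii) The payoff difference between the components of a Pareto-ranked splitting of a BP-optimal experiment is a strictly positive vector in $L$. Conversely, if $L$ contains such a vector, then so does $P$, and the corresponding $\sigma\in F^{BP}$ is a component of a Pareto-ranked splitting of $\sigma^\circ$.

Suppose $(z,y)\in P$ is strictly positive, the sender is neutral and the receiver is strictly averse. Then $\psi(z,y)=z(g(y)-1)>0$, so the sender benefits by Theorem \ref{thm:mild}(i). If $L$ contains no strictly positive vector, then $zy\leq0$ on $P$, and \eqref{eq:T} fails by \eqref{eq:sign}. By Theorem \ref{thm:mild}(ii), a neutral sender does not benefit against $\phi_r=\phi^\eta$.

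(iii) If $L=\R^2$, then $P$ contains a neighborhood of the origin. Fix a small $y>0$. Strict aversion gives $g(y)>1$. As $z\downarrow0$,
\[
\psi(z,y)=z(g(y)-1)+o(z)>0,
\]
whatever $\phi_s$ is. So \eqref{eq:T} holds and the sender benefits.

If $L\neq\R^2$, then either $L$ contains no strictly positive vector and (ii) applies, or the game is in Class III. In the latter case, take $\alpha_s>0$ so small that $\alpha_s$ and $f_0(\alpha_s)$ are at most $\eta$, and let $\alpha_r=f_0(\alpha_s)>0$. By Lemma \ref{lem:cara} and Theorem \ref{thm:mild}(ii), the sender does not benefit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:frontier}]
Fix $\alpha_s$ and consider the set of $\alpha_r\geq0$ at which the sender benefits. It is relatively open, because $\E_\lambda[\Phi_{\ubp}]$ is continuous in $\alpha_r$ for each splitting. It excludes $0$ by Jensen's inequality. By Corollary \ref{cor:monotone}, it is closed upward and shrinks as $\alpha_s$ rises. So it equals $(f(\alpha_s),\infty)$ for a nondecreasing $f$.

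The claims for Classes I, II and IV, and $f(0)=0$ in Class III, follow from Theorem \ref{thm:class} and monotonicity. In Class III, Lemma \ref{lem:cara} and Theorem \ref{thm:mild} give $f\leq f_0$, with equality for small $\alpha_s>0$. Monotonicity then gives $f(\alpha_s)>0$ for all $\alpha_s>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Fix a possible support with at least $|\Omega|+2$ pairs, and a reference action from it in each state. At least two pairs remain. Take the payoff-difference vectors of two of them relative to the reference actions. Their receiver's coordinates are nonzero, and their sender's coordinates are independent linear functions of $u_s$. Their determinant is thus a nonzero linear function of $u_s$. There are finitely many supports, so outside finitely many hyperplanes $L=\R^2$. Now apply Theorem \ref{thm:class}(iii).
\end{proof}

\subsection{Proofs for Section \ref{sec:threshold}}

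\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Normalize $u_r(a_0,\cdot)=0$. This shifts $u_r(\sigma)$ and $\underline u_r$ by the same constant and leaves the class unchanged. Let $J=\{i:v_i>v^*\}$, so that $\sum_{i\in J}c_i<1$.

If an obedient experiment recommends $a_i$, $i\geq1$, with probability $\pi_i$, then
\begin{equation}\label{eq:capacity}
T_i\pi_i\leq p(\omega_i)\sigma(a_i|\omega_i)\leq p(\omega_i).
\end{equation}
Hence $\pi_i\leq c_i$, and the sender's payoff is at most $v^*+\sum_{i\in J}(v_i-v^*)c_i$. Equality holds exactly when $\pi_i=c_i$ on $J$ and $\pi_i=0$ outside $I$.

To attain this bound, set $\pi_i=c_i$ on $J$ and $\pi_i=0$ outside $I$. If $0\in I$, give the remaining probability to $a_0$. Otherwise set $\pi_i=\rho c_i$ on $I\setminus J$, where $\rho\in(0,1]$ makes the total equal to one. Put mass $T_i\pi_i$ on each pair $(a_i,\omega_i)$. Then couple the residual action masses $(1-T_i)\pi_i$ independently with the residual state masses $p(\omega_j)-T_j\pi_j$.

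Each recommendation $a_i$, $i\geq1$, gives a posterior of at least $T_i$ on $\omega_i$. If $0\in I$, only $\omega_0$ has residual mass, so $a_0$ reveals $\omega_0$. The experiment is thus obedient and BP-optimal. It recommends every action in $I$ in each state with residual mass, and in particular in $\omega_0$.

If $J=\emptyset$, the sender obtains $\max_iv_i$ and \eqref{eq:N} fails. Assume from now on that $J\neq\emptyset$.

Suppose $1<\sum_{i\in I}c_i<\infty$, so that $\rho<1$. Take $j\in J$ and $l\in I\setminus J$. Both $\omega_0$ and $\omega_l$ have residual mass. The payoff differences between $a_j$ and $a_l$ in these two states are
\[
(v_j-v_l,\ k_lT_l-k_jT_j)\quad\text{and}\quad(v_j-v_l,\ k_lT_l-k_jT_j-k_l).
\]
They are linearly independent, so the game is in Class IV.

Otherwise, $0\in I$ or $\sum_{i\in I}c_i=1$. Every BP-optimal experiment then has $\pi_i=c_i$ for $i\in I\setminus\{0\}$. By \eqref{eq:capacity}, it recommends $a_i$ with certainty in $\omega_i$ for these $i$. In all other states, an action $a_i$ with $i\in I$ yields $(v_i,-k_iT_i)$. So $L$ is spanned by the differences of these points. If they are not collinear, the game is in Class IV. If they are, $L$ is spanned by $(1,-\gamma)$, and the game is in Class III exactly when $\gamma<0$.

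It remains to decide \eqref{eq:N} when $\gamma\geq0$. We have
\[
0\leq\underline u_r\leq u_r^\circ=\sum_{i\in I\setminus\{0\}}k_i\big(p(\omega_i)-T_ic_i\big)=0.
\]
Each action is optimal at some full-support belief, and any such belief can be induced with positive probability. So $F^*$ contains all experiments, and \eqref{eq:N} says that some experiment is strictly better than $\sigma^\circ$ for both players.

This happens exactly when $\sigma^\circ$ fails to maximize $u_r+\gamma u_s$ over all experiments. One direction is immediate. For the other, suppose that some experiment has payoff gains $(z,y)$ over $\sigma^\circ$ with $y+\gamma z>0$. Choose $t$ slightly above $-z$, so that $(z+t,\,y-\gamma t)$ is strictly positive. For small $\epsilon>0$, the gains $\epsilon(z,y)$ and $\epsilon t(1,-\gamma)\in P$ are both feasible, and their average is strictly positive.

Finally, $u_r+\gamma u_s$ is maximized state by state. An action $a_i$ with $i\in I$ yields $\delta+k_i\mathbf 1_{i=j}$ in $\omega_j$. Thus $\sigma^\circ$ does best among the actions in $I$, and it yields $\delta$ in $\omega_0$ and in every $\omega_j$ with $j\notin I$. The action $a_0$ yields $0$. An action $a_i$ with $i\notin I\cup\{0\}$ yields at most $\gamma v_i+k_i(1-T_i)$, with equality in $\omega_i$. So $\sigma^\circ$ is a maximizer exactly when the inequalities in (ii) hold.
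\end{proof}

\subsection{Proofs for Section \ref{sec:optimal}}

\begin{proof}[Proof of Theorem \ref{thm:size}]
(i) Apply Lemma \ref{lem:reduce} with $u=V$ to the splitting associated with an optimal $\mu$. The new splitting has $\E_{\lambda'}[\Phi_V]\geq0$, so it is optimal by Lemma \ref{lem:ckmr}.

(ii) Let $N=(n-1)d+1$ and $A=\{1,\dots,n\}$. Write $a^+=a+1$ for $a<n$ and $n^+=1$. For an $n\times n$ matrix $W$, define $\Lambda(W)=-\sum_aa\,W_{aa}$.

\medskip\noindent\textbf{Step 1: $N$ matrices with a single linear relation.}
Let $R$ be a $d$-dimensional subspace of $\{r\in\R^n:\sum_ar_a=0\}$ that contains $(\cos(2\pi a/n))_a$ and $(\sin(2\pi a/n))_a$. Since $\sin(2\pi/n)\neq0$, the coordinates $r_a$ and $r_{a^+}$ are linearly independent functions on $R$. Since $a\neq a^+$, so are $r_{a^+}-r_a$ and $a\,r_a-a^+r_{a^+}$. Hence each cone
\[
C_a=\{r\in R:\ r_{a^+}>r_a,\ \ a\,r_a>a^+r_{a^+}\}
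\]
is nonempty and open in $R$.

Fix $r^*\in C_n$. For each $a<n$, choose a basis of $R$ inside $C_a$ in which all coordinates of $r^*$ are nonzero. A generic basis in $C_a$ will do. List these $(n-1)d$ vectors together with $r^*$ as $r^1,\dots,r^N$, where $r^j$ was chosen in $C_{a_j}$. With $e_a$ the unit vectors, define
\[
G_j=(e_{a_j^+}-e_{a_j})(r^j)^\top.
\]
The definition of the cones gives $y_j:=\tr G_j>0$ and $\Lambda(G_j)>0$.

The $N-1$ matrices built from the bases are linearly independent, because the vectors $e_{a^+}-e_a$, $a<n$, are. Expanding $r^*$ in each basis in the identity $\sum_a(e_{a^+}-e_a)(r^*)^\top=0$ gives a relation $\sum_j\gamma_jG_j=0$ in which every $\gamma_j$ is nonzero. Taking traces shows that both signs occur. After rescaling the $r^j$ by positive numbers and relabeling, we may assume that, for some $1\leq k<N$,
\begin{equation}\label{eq:order}
0>\gamma_1>\dots>\gamma_k\quad\text{and}\quad\gamma_{k+1}>\dots>\gamma_N>0.
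\end{equation}

\medskip\noindent\textbf{Step 2: The game.}
There are $N+n$ equally likely states, $\omega_1,\dots,\omega_N$ and $\hat\omega_1,\dots,\hat\omega_n$. We specify payoffs multiplied by the prior probability of the state, and call these weighted payoffs. The actions $a_j$ and $a_j^+$ are \emph{designated} in $\omega_j$, and the action $a$ is designated in $\hat\omega_a$.

The experiments that use only designated actions form a cube $\{\sigma(t):t\in[0,1]^N\}$, where $t_j$ is the probability of $a_j^+$ in $\omega_j$. For $h=0,\dots,N$, let $t^h$ have its first $h$ coordinates equal to one and the others zero, and let $\sigma^h=\sigma(t^h)$.

Write $W_{ab}(\sigma)=\sum_\omega p(\omega)\sigma(a|\omega)u_r(b,\omega)$. The receiver's weighted payoff vector in $\omega_j$ is $r^j$. In $\hat\omega_a$, it is the vector in $R$ that makes row $a$ of $W(\sigma^k)$ zero. The receiver's payoff vectors span $R$, so the game has the required parameter $d$. Moreover,
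\[
W(\sigma(t))=\sum_j(t_j-t_j^k)G_j,\qquad u_r(\sigma)=\tr W(\sigma).
\]
Obedience means $W_{aa}\geq W_{ab}$ for all $a,b$. Since each row of $W$ sums to zero, obedience implies $W_{aa}\geq0$ and $|W_{ab}|\leq(n-1)W_{aa}$. Therefore
\begin{equation}\label{eq:cone}
\Lambda(W(\sigma))\leq-\|W(\sigma)\|/n^2\quad\text{for all obedient }\sigma.
\end{equation}

For small $\epsilon>0$, define
\[
X_h=\frac{\Lambda(W(\sigma^h))}{1+\epsilon u_r(\sigma^h)},\qquad x_j=X_j-X_{j-1}.
\]
As $\epsilon\to0$, $x_j\to\Lambda(G_j)>0$. Fix $\epsilon$ so that all $x_j$ are positive and $1+2\epsilon u_r(a,\omega)>0$ for all $(a,\omega)$.

In each state, the sender's payoff from the action that $\sigma^k$ recommends is $0$. In $\omega_j$, the sender's weighted payoff from $a_j^+$ exceeds that from $a_j$ by $x_j$. Actions that are not designated have weighted payoff $-M$, with $M$ chosen below. Since $X_k=0$, we have $u_s(\sigma^h)=X_h$ for all $h$.

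\medskip\noindent\textbf{Step 3: An affine upper bound.}
Let $\Gamma(\sigma)=\Lambda(W(\sigma))-u_s(\sigma)(1+\epsilon u_r(\sigma))$. We claim that, for large $M$ and some $c>0$,
\begin{equation}\label{eq:gap}
\Gamma(\sigma)\geq c\min_h\|\sigma-\sigma^h\|\quad\text{for every experiment }\sigma.
\end{equation}
On the cube,
\[
\Gamma(\sigma(t))=\epsilon\sum_{i,j}x_iy_j\,t_{\max\{i,j\}}\big(1-t_{\min\{i,j\}}\big).
\]
Indeed, both sides have the same quadratic part, and both vanish at the $N+1$ affinely independent points $t^h$.

Let $h$ be the largest index with $t_h\geq1/2$, or $h=0$ if there is none. Keep only the terms $(i,h)$ with $i\leq h$ and the terms $(j,j)$ with $j>h$. They satisfy $t_h(1-t_i)\geq(1-t_i)/2$ and $t_j(1-t_j)\geq t_j/2$. Since $\|\sigma(t)-\sigma^h\|=2\|t-t^h\|$, this proves \eqref{eq:gap} on the cube with $c=\frac\epsilon4\min_{i,j}x_iy_j$.

For a general $\sigma$, let $m$ be the sum of $\sigma(a|\omega)$ over pairs that are not designated. Obtain $\sigma'$ in the cube by moving this probability to the actions that $\sigma^k$ recommends. Then $\|\sigma-\sigma'\|=2m$ and $u_s(\sigma)=u_s(\sigma')-Mm$. Since $1+\epsilon u_r(\sigma)\geq1/2$,
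\[
\Gamma(\sigma)\geq\Gamma(\sigma')-Cm+Mm/2
\]
for a constant $C$ that does not depend on $M$. Taking $M=2C+4c$ proves \eqref{eq:gap}.

By \eqref{eq:cone} and \eqref{eq:gap}, every obedient experiment has $u_s\leq0$. The experiment $\sigma^k$ is obedient, so $\ubp=0$.

For $\delta\in(0,\epsilon]$, let $\phi_s(x)=x$ and $\phi_r(x)=\ln(1+(\epsilon+\delta)x)/(\epsilon+\delta)$. Then
\begin{equation}\label{eq:phi0}
\Phi_0(\sigma)=\Lambda(W(\sigma))-\Gamma(\sigma)+\delta\,u_s(\sigma)u_r(\sigma).
\end{equation}

\medskip\noindent\textbf{Step 4: The sender benefits.}
By \eqref{eq:order}, for small $\rho>0$ the point $t=t^k+\rho\gamma$ satisfies $1>t_1>\dots>t_N>0$. Hence $\sigma(t)=\sum_h\lambda^*_h\sigma^h$, where $\lambda^*_h=t_h-t_{h+1}>0$, with $t_0=1$ and $t_{N+1}=0$. We have $W(\sigma(t))=\rho\sum_j\gamma_jG_j=0$, so this splitting is obedient.

Both players' payoffs increase strictly along $\sigma^0,\dots,\sigma^N$ and vanish at $\sigma^k$. Also $\Gamma(\sigma^h)=0$ for all $h$. By \eqref{eq:phi0},
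\[
\E_{\lambda^*}[\Phi_0]=\delta\sum_{h\neq k}\lambda^*_h\,u_s(\sigma^h)u_r(\sigma^h)>0.
\]

\medskip\noindent\textbf{Step 5: Fewer than $N$ components do not suffice.}
The $N$ matrices $W^h=W(\sigma^h)$, $h\neq k$, span the same space as the $G_j$, which has dimension $N-1$. Up to scale, they therefore satisfy only one linear relation. That relation is $\sum_{h\neq k}\lambda^*_hW^h=0$, and all its coefficients are positive. So any $N-1$ of these matrices are linearly independent. Hence there is a $\kappa>0$ such that
\begin{equation}\label{eq:indep}
\Big\|\sum_{h\neq k}\nu_hW^h\Big\|\geq\kappa\sum_{h\neq k}\nu_h
\end{equation}
whenever the $\nu_h$, $h\neq k$, are nonnegative and at least one of them is zero.

Let $\lambda$ be an obedient splitting with at most $N-1$ components, and let $\overline W=\E_\lambda[W]$. Assign each component to a nearest $\sigma^h$. Let $\nu_h$ be the weight assigned to $\sigma^h$, and let $e$ be the expected distance from a component to its assigned point. Some $h\neq k$ receives no weight, so \eqref{eq:indep} applies. Below, $C_1,C_2,C_3$ are positive constants that depend on neither $\lambda$ nor $\delta$.

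Since $W$ is linear and $W(\sigma^k)=0$, \eqref{eq:indep} gives
\[
\kappa\sum_{h\neq k}\nu_h\leq\|\overline W\|+C_1e.
\]
Since $u_su_r$ is Lipschitz and vanishes at $\sigma^k$,
\[
\E_\lambda[u_su_r]\leq C_2\,\E_\lambda\|\sigma-\sigma^k\|\leq C_2\Big(e+2N\sum_{h\neq k}\nu_h\Big)\leq C_3\big(\|\overline W\|+e\big).
\]
Combining this with \eqref{eq:cone}, \eqref{eq:gap} and \eqref{eq:phi0} yields
\[
\E_\lambda[\Phi_0]\leq-\|\overline W\|/n^2-ce+\delta C_3\big(\|\overline W\|+e\big).
\]
The right-hand side is nonpositive for $\delta=\min\{\epsilon,\ c/C_3,\ 1/(n^2C_3)\}$. For this $\delta$, no splitting with at most $N-1$ components is beneficial.
\end{proof}

\section{Calculations for the Introductory Example}\label{app:example}

Let $t=\sigma(a_1|\omega_1)$, $q=\sigma(a_1|\omega_2)$, $w=\sigma(a_2|\omega_1)$ and $v=\sigma(a_3|\omega_2)$. Then $u_s(\sigma)=3/2-\xi+z$ and $u_r(\sigma)=2+y$, where
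\[
z=\xi t-q-(1-\xi)w-3v,\qquad y=-t/2-q-3w/2-3v.
\]
Obedience requires $q\geq t/4$, and every experiment with $q=t/4$ and $w=v=0$ is obedient. The BP-optimal experiments are therefore as described in Section \ref{sec:example}.

For $\xi=0$ the sender gets their first best, so the game is in Class I. For $0<\xi<1/4$ we have $L=\{0\}$. The experiment with $t=1$ and $q=w=v=0$ lies in $F^*$ and yields $(3/2,3/2)$, while $\underline u_r=1/2$. So the game is in Class II. For $\xi=1/4$, $L$ contains $(1/2,-1)$ and $(2,2)$, which gives Class IV. For $\xi>1/4$, the game is in Class III with $\Delta_s=\Delta_r=1/4$.

Now let $\xi=1/5$, let the sender be ambiguity neutral, and let $\phi_r=\phi^\alpha$. Then $\Phi_{\ubp}$ is a positive multiple of $ze^{\alpha y}$. Write $\alpha^*=\frac23\ln\frac43<\frac15$.

Suppose $\alpha>\alpha^*$. With $w=v=0$, put weights proportional to $3$ and $\epsilon$ on $(t,q)=(\epsilon,0)$ and $(t,q)=(1,1)$. The mean has $q=t/4$ and is obedient. The expectation of $ze^{\alpha y}$ is a positive multiple of $3e^{-\alpha\epsilon/2}-4e^{-3\alpha/2}$, which is positive for small $\epsilon$. So the sender benefits.

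Suppose $\alpha=\alpha^*$. Let $\tau$ replace $a_1$ by $a_3$, so that $u_r(\sigma,\tau)-u_r(\sigma)=(t-4q)/2$. By Theorem \ref{thm:exact}(c), there is no benefit if
\begin{equation}\label{eq:excert}
5ze^{\alpha y}\leq t-4q\quad\text{for all experiments}.
\end{equation}
The derivative of $ze^{\alpha y}$ in $v$ is $-3e^{\alpha y}(1+\alpha z)$, which is negative since $z\geq-24/5$. At $v=0$, the derivative in $w$ is $-e^{\alpha y}(4/5+3\alpha z/2)$, which is negative since $z\geq-9/5$. So it suffices to take $w=v=0$, where \eqref{eq:excert} reads
\[
(t-5q)e^{-\alpha(t/2+q)}\leq t-4q.
\]
This is clear if $t\geq4q$. If $t<4q$, it follows from
\[
\ln\frac{5q-t}{4q-t}=\int_4^5\frac{dx}{x-t/q}\geq\int_4^5\frac{dx}{x-t}\geq\frac23\Big(1+\frac t2\Big)\int_4^5\frac{dx}{x-1}\geq\alpha\Big(q+\frac t2\Big).
\]
The second inequality uses $\frac32(x-1)-(x-t)(1+\frac t2)=\frac12(1-t)(x-3-t)\geq0$. By Corollary \ref{cor:monotone}, there is no benefit for any $\alpha\leq\alpha^*$.

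\begin{thebibliography}{99}

\bibitem[Arieli et al.(2025)]{arieli2025}
Arieli, I., Y. Babichenko, A. Jain, and R. Smorodinsky (2025): ``Randomization and Efficiency under Incomplete Information,'' arXiv:2510.12508.

\bibitem[Beauch\^ene, Li, and Li(2019)]{bll2019}
Beauch\^ene, D., J. Li, and M. Li (2019): ``Ambiguous Persuasion,'' \emph{Journal of Economic Theory}, 179, 312--365.

\bibitem[Cheng(2020)]{cheng2020}
Cheng, X. (2020): ``Ambiguous Persuasion: An Ex-Ante Formulation,'' arXiv:2010.05376.

\bibitem[Cheng(2025)]{cheng2025}
Cheng, X. (2025): ``Ambiguous Persuasion with Prior Ambiguity,'' arXiv:2508.18603.

\bibitem[Cheng, Klibanoff, Mukerji, and Renou(2026)]{ckmr}
Cheng, X., P. Klibanoff, S. Mukerji, and L. Renou (2026): ``Persuasion with Ambiguous Communication,'' arXiv:2410.05504, version of November 10, 2026.

\bibitem[Doval and Skreta(2024)]{doval2024}
Doval, L., and V. Skreta (2024): ``Constrained Information Design,'' \emph{Mathematics of Operations Research}, 49, 78--106.

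\bibitem[Dworczak and Kolotilin(2024)]{dworczak2024}
Dworczak, P., and A. Kolotilin (2024): ``The Persuasion Duality,'' \emph{Theoretical Economics}, 19, 1701--1755.

\bibitem[Hoffman(1952)]{hoffman1952}
Hoffman, A. J. (1952): ``On Approximate Solutions of Systems of Linear Inequalities,'' \emph{Journal of Research of the National Bureau of Standards}, 49, 263--265.

\bibitem[Ichihashi(2019)]{ichihashi2019}
Ichihashi, S. (2019): ``Limiting Sender's Information in Bayesian Persuasion,'' \emph{Games and Economic Behavior}, 117, 276--288.

\bibitem[Kamenica and Gentzkow(2011)]{kamenica2011}
Kamenica, E., and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

\bibitem[Klibanoff, Marinacci, and Mukerji(2005)]{kmm2005}
Klibanoff, P., M. Marinacci, and S. Mukerji (2005): ``A Smooth Model of Decision Making under Ambiguity,'' \emph{Econometrica}, 73, 1849--1892.

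\bibitem[Laraki(2004)]{laraki2004}
Laraki, R. (2004): ``On the Regularity of the Convexification Operator on a Compact Set,'' \emph{Journal of Convex Analysis}, 11, 209--234.

\bibitem[Le Treust and Tomala(2019)]{letreust2019}
Le Treust, M., and T. Tomala (2019): ``Persuasion with Limited Communication Capacity,'' \emph{Journal of Economic Theory}, 184, 104940.

\bibitem[Lov\'asz(1983)]{lovasz1983}
Lov\'asz, L. (1983): ``Submodular Functions and Convexity,'' in \emph{Mathematical Programming: The State of the Art}, Springer, 235--257.

\bibitem[Rockafellar(1970)]{rockafellar1970}
Rockafellar, R. T. (1970): \emph{Convex Analysis}, Princeton University Press.

\end{thebibliography}

\end{document}
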